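# Capacity Theorems for Relay Channels with Relay-to-Source Feedback and Non-Vanishing Error Probabilities

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the relay channel in which the symbols received by the relay are fed back to the source, while the destination feeds back nothing. No degradedness is assumed. A single-letter capacity formula is proved for every discrete memoryless relay channel in which the source also has a noiseless link to the relay of rate at least $\log|\mathcal X_1|$. For the Gaussian relay channel, with no such link and with arbitrary gains, the capacity is determined to within $0.033$ bit, and the gap vanishes at high signal-to-noise ratio. A link of half a bit closes the gap whenever the relay hears the source no better than the destination does. Finally, whenever the source can reach the relay, the strong converse holds, and the Gaussian $\varepsilon$-capacity under expected power constraints equals the capacity at powers multiplied by $1/(1-\varepsilon)$. In the achievability part, the source chooses the relay's quantization codeword. The converse part shows that the upper bound of El Gamal, Gohari and Nair remains valid with feedback, and then lets the source correct a few of the relay's observations.

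## I. Introduction

In a relay channel (RC), node 1 (the source) sends a message to node 3 (the destination) with the help of node 2 (the relay), over a memoryless channel $q(y_2,y_3|x_1,x_2)$. Cover and El Gamal [1] proved that the capacity is at most the cut-set bound

$$\max_{p(x_1,x_2)}\min\{I(X_1;Y_2,Y_3|X_2),\ I(X_1,X_2;Y_3)\},$$

and that this bound is achieved when the channel is physically degraded. They also observed that feeding $Y_3$ back to the relay makes every RC degraded. The Gaussian RC is

$$Y_2=\sqrt a\,X_1+Z_2,\qquad Y_3=\sqrt b\,X_1+\sqrt c\,X_2+Z_3, \tag{1}$$

where the noises are standard normal, the inputs have unit power, and $a,b,c>0$ are signal-to-noise ratios (SNRs).

Fong and Tan [3] found the $\varepsilon$-capacity of the degraded Gaussian RC under expected power constraints. It equals the capacity at powers multiplied by $1/(1-\varepsilon)$, and it does not change when the three feedback links $3\to2$, $3\to1$ and $2\to1$ are added. They worked with the degraded model because the capacity of the general model is unknown.

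This paper drops degradedness and keeps only the link $2\to1$. That link does not make the channel degraded, and the capacity with such partial feedback is a long-standing open problem [5], [6].

### A. Main Contributions

We allow an additional noiseless link of rate $C_{12}\ge0$ from the source to the relay. The usual model has $C_{12}=0$.

1. For every discrete memoryless RC with $C_{12}\ge\log|\mathcal X_1|$, we give the capacity in single-letter form (Theorem 1).
2. For every Gaussian RC with independent noises, we give explicit bounds that differ by less than $0.033$ bit (Theorem 2). For $C_{12}=0$ they also differ by at most $1/(8(b+c))$ nats. They are tight, in the sense that the upper bound is the capacity, when $a\le b$ and $C_{12}$ is at least half a bit.
3. We prove the strong converse and extend the $\varepsilon$-capacity formula of [3] to all Gaussian RCs with this feedback (Theorem 3). This part does not require the capacity to be known.

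The coding idea is simple. In compress-forward, the relay chooses a codeword that describes what it heard. With feedback, the source can make that choice instead. Since it knows both $X_1$ and $Y_2$, it can pick a codeword that says more about $X_1$ than the relay's own choice would. It then sends the relay a *hint*, from which the relay identifies the codeword and forwards it.

### B. Related Work

Gabbai and Bross [5] and Bross and Wigger [6] gave achievable rates for RCs with partial feedback. We know of no matching converse for relay-to-source feedback in a case where the cut-set bound is loose.

For RCs without feedback, the cut-set bound was improved in [7]–[10], and the capacity remains open; see [20] on a recent claimed solution. The expression in Theorem 1 is, for $C_{12}=0$, the upper bound of El Gamal, Gohari and Nair [7, Th. 1 and Remark 4], and Section V-A follows their choice of auxiliary variable. What is new is that this bound holds with feedback and can then be achieved. Our Gaussian evaluation uses a transport coupling in the manner of Bai, Wu and Özgür [11].

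Letting a better-informed node influence a relay's quantization appears in the cooperation-facilitator scheme of Kosut, Effros and Langberg [12]. In distributed decode-forward [13], the source selects the relays' codewords in advance.

The strong converse for networks whose cut-set bound is tight is due to Fong and Tan [4]. Kosut and Kliewer [14] related strong converses to the effect of a low-rate genie that corrects channel outputs. We use their idea, and show that here the source can act as the genie. The power control argument comes from [15] and [3].

### C. Paper Outline

Section II formulates the problem and states the results. Section III collects the preliminaries. Sections IV and V contain the achievability and converse proofs. The Appendix bounds the gap in Theorem 2.

### D. Notation

Logarithms are natural, $\mathrm C(x)\triangleq\frac12\log(1+x)$, and $h_2$ is the binary entropy function. We write $X=(X_1,X_2)$ and $Y_{3,k}^n=(Y_{3,k},\dots,Y_{3,n})$. Hamming distance is $d_H$, and $\phi$ and $\Phi$ are the standard normal density and distribution function. Integer rounding of set sizes is suppressed.

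## II. Relay Channel with Relay-to-Source Feedback and Its $\varepsilon$-Capacity

**Definition 1.** A discrete memoryless RC has finite alphabets and an arbitrary transition law $q$. A Gaussian RC is given by (1), where $(Z_2,Z_3)$ is jointly normal with correlation coefficient in $(-1,1)$ and i.i.d. over time.

**Definition 2.** An $(n,M,\varepsilon)$-code consists of the following.

1. A message $W$, uniform on $\{1,\dots,M\}$.
2. Source encoders $(X_{1,k},L_k)=f_{1,k}(W,Y_2^{k-1})$, where the link symbols $L_k\in\mathcal L_k$ satisfy $\sum_k\log|\mathcal L_k|\le nC_{12}$.
3. Relay encoders $X_{2,k}=f_{2,k}(Y_2^{k-1},L^{k-1})$.
4. A decoder $\hat W=\varphi(Y_3^n)$ with $\Pr\{\hat W\ne W\}\le\varepsilon$.

For a Gaussian RC, the *peak* power constraints require $\|X_i^n\|^2\le n$ almost surely, and the *expected* power constraints require $\mathrm E\|X_i^n\|^2\le n$, for $i=1,2$.

**Definition 3.** The $\varepsilon$-capacity $C_\varepsilon$ is the supremum of $\liminf\frac1n\log M_n$ over sequences of $(n,M_n,\varepsilon)$-codes. The capacity is $C=\lim_{\varepsilon\to0}C_\varepsilon$. For a Gaussian RC, $C(a,b,c)$ denotes the capacity under peak power constraints.

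Throughout we assume that the source can reach the relay:

$$C_{12}>0\quad\text{or}\quad\max_{p(x_1,x_2)}I(X_1;Y_2|X_2)>0. \tag{2}$$

This always holds for a Gaussian RC. Under (2), sending $m$ extra nats reliably to the relay takes $O(m)$ extra channel uses.

Padding a code with idle symbols gives $C(a,b,c)\le C(ta,tb,tc)\le t\,C(a,b,c)$ for $t\ge1$. Hence the capacity is continuous under a common scaling of the powers.

**Theorem 1.** *For a discrete memoryless RC, define*

$$\overline C\triangleq\max\min\Big\{C_{12}+I(X_1;V,Y_3|X_2)-I(V;X_1|X_2,Y_2),\ \ I(X;Y_3)-I(V;Y_2|X,Y_3)\Big\}, \tag{3}$$

*where the maximum is over all laws $p(x_1,x_2)\,q(y_2,y_3|x_1,x_2)\,p(v|x_1,x_2,y_2)$. Then $C_\varepsilon\le\overline C$ for every $C_{12}$ and every $\varepsilon\in(0,1)$. If*

$$C_{12}\ge\max_{p(x_1,x_2)}H(X_1|X_2,Y_2),$$

*in particular if $C_{12}\ge\log|\mathcal X_1|$, then $C_\varepsilon=\overline C$ for every $\varepsilon\in(0,1)$.*

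By the support lemma [2, App. C], it suffices to take $|\mathcal V|\le|\mathcal X_1||\mathcal X_2||\mathcal Y_2|+1$.

For the Gaussian RC and $\rho\in[0,1]$, put

$$A=a(1-\rho^2),\qquad B=b(1-\rho^2),\qquad 1+S=\big(1+b+c+2\rho\sqrt{bc}\big)e^{-2C_{12}}.$$

If $S\le\max\{A,B\}$, let $\overline\psi=\underline\psi=S$. Otherwise, let $\overline\psi$ and $\underline\psi$ be the unique solutions in $[\max\{A,B\},S]$ of

$$(\overline\psi-A)(\overline\psi-B)=AB\,\frac{S-\overline\psi}{S},\qquad(\underline\psi-A)(\underline\psi-B)=AB\,\frac{S-\underline\psi}{S+1}. \tag{4}$$

The first equation has the solution $\overline\psi=A+B-AB/S$. Define

$$\overline R\triangleq C_{12}+\max_\rho\mathrm C(\overline\psi),\qquad\underline R\triangleq C_{12}+\max_\rho\mathrm C(\underline\psi).$$

**Theorem 2.** *Consider a Gaussian RC with independent noises.*

1. *For all $a,b,c$ and $C_{12}$, we have $\underline R\le C(a,b,c)\le\overline R$.*
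2. *The gap satisfies $\overline R-\underline R\le\frac12\log\frac{23}{22}$, which is less than $0.033$ bit. If $C_{12}=0$, then also $\overline R-\underline R\le\mathrm C\big(\frac1{4(b+c)}\big)$.*
3. *We have $C(a,b,c)=\overline R$ if some $\rho$ attaining $\overline R$ satisfies*

$$S\le\max\{A,B\}\quad\text{or}\quad C_{12}\ge\mathrm C\Big(\frac{A(S-B)}{S(S-A)}\Big). \tag{5}$$

*Condition (5) holds whenever $a\le b$ and $C_{12}\ge\mathrm C(a/b)$.*

**Theorem 3.** *Fix $\varepsilon\in(0,1)$ and any $C_{12}\ge0$. Every discrete memoryless RC satisfying (2), and every Gaussian RC under peak power constraints, has $C_\varepsilon=C$. Every Gaussian RC under expected power constraints has*

$$C_\varepsilon=C\Big(\frac a{1-\varepsilon},\frac b{1-\varepsilon},\frac c{1-\varepsilon}\Big). \tag{6}$$

**Remark 1.** Take $C_{12}=0$ and $a=b=c=s$. Then $\overline\psi=s(1-\rho^2)(3+\rho)/2$, which is largest at $\rho=2/\sqrt3-1$. Theorem 2 gives

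$$C(s,s,s)=\mathrm C\Big(\frac{8s}{3\sqrt3}\Big)-O(1/s).$$

The coefficient of $s$ is about $1.54$. At high SNR the corresponding coefficient is $1$ for decode-forward, $4/3$ for Gaussian compress-forward, and $2$ for the cut-set bound.

**Remark 2.** The link does not reduce the problem to a classical one. Suppose $a\le b$, $C_{12}\ge\mathrm C(a/b)$, and $S>a+b$ at $\rho=0$. Then the capacity is $\overline R$. It lies strictly between the partial decode-forward rate $C_{12}+\mathrm C(b)$ and the cut-set bound $C_{12}+\mathrm C(a+b)$.

**Remark 3.** After rescaling, the degraded channel of [3] is a case of (1) with correlated noises, so (6) covers it. Since feedback can only help, the upper bounds in Theorems 1 and 2 also bound the $\varepsilon$-capacity without feedback. Under expected power constraints, the SNRs are scaled as in (6).

**Remark 4.** We do not determine the exact capacity when the conditions on $C_{12}$ in Theorems 1 and 2 fail. Our proof of the strong converse uses the feedback in an essential way and does not apply without it.

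## III. Preliminaries

### A. Likelihood Encoding and Threshold Decoding

The next lemma is standard [17]. The short proof follows [16] and applies to general alphabets.

**Lemma 1.** *Let $(\Gamma,\Xi,V)\sim p$ and $R>I(V;\Xi|\Gamma)$. Let $(\Gamma^n,\Xi^n)$ be i.i.d. Given $\Gamma^n$, draw $K=e^{nR}$ codewords $V^n(\ell)$ from $\prod_kp(v_k|\Gamma_k)$, independently of each other and of $\Xi^n$. Choose an index $\ell^*$ with probability proportional to $\Lambda(V^n(\ell))$, where*

$$\Lambda(v^n)=\prod_k\frac{p(v_k|\Gamma_k,\Xi_k)}{p(v_k|\Gamma_k)}.$$

*Then the law of $(\Gamma^n,\Xi^n,V^n(\ell^*))$ is within $o(1)$ of $p^n$ in total variation.*

*Proof.* Given $(\Gamma^n,\Xi^n)$, each $\Lambda(V^n(\ell))$ has mean one. By symmetry and Jensen's inequality, the density of the stated law with respect to $p^n$ is at least

$$\mathrm E\left[\frac{K}{\Lambda(v^n)+\sum_{\ell\ge2}\Lambda(V^n(\ell))}\right]\ge\frac1{1+\Lambda(v^n)/K}.$$

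Under $p^n$, we have $\Lambda/K\to0$ in probability. ∎

Let $\lambda$ be a ratio of densities with finite mean logarithm $I=\mathrm E_p\log\lambda$, and fix $\delta>0$. We say that a tuple of sequences *passes* $\lambda$ if $\sum_k\log\lambda_k\ge n(I-\delta/2)$. Two facts will be used.

- A tuple whose law is within $o(1)$ of $p^n$ passes with probability tending to one.
- A tuple with $\mathrm E\prod_k\lambda_k\le1$ passes with probability at most $e^{-n(I-\delta/2)}$.

### B. Two Couplings

**Lemma 2** (Marton [18]). *Let $\mu$ be a product law on a countable set of $n$-tuples, and let $\mu'$ be any law on that set. Then they have a coupling with $\mathrm E\,d_H\le\sqrt{nD(\mu'\|\mu)/2}$.*

The case $n=1$ is Pinsker's inequality. The next lemma is the one-dimensional transport argument used in [19].

**Lemma 3.** *Let $Z$ have finite variance, finite differential entropy, and distribution function $F$. Then $\xi=\Phi^{-1}(F(Z))$ is standard normal, and $\mathrm E[Z\xi]\ge e^{h(Z)-h(\xi)}$.*

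*Proof.* Write $Z=T(\xi)$ with $T$ nondecreasing, and let $f$ be the density of $Z$. Almost surely $\phi(\xi)=f(T(\xi))T'(\xi)$, so $\mathrm E\log T'(\xi)=h(Z)-h(\xi)$. Integration by parts gives $\mathrm E[Z\xi]=\int\phi\,\mathrm dT\ge\mathrm E\,T'(\xi)$. Jensen's inequality completes the proof. ∎

## IV. Achievability Proofs of Theorems 1–3

Fix a law $p(u,x_1,x_2)\,q(y_2,y_3|x_1,x_2)\,p(v|u,x_1,x_2,y_2)$. In the Gaussian case, assume $\mathrm EX_i^2\le1$. Assume that the following quantities are finite:

$$\begin{aligned}
I_{\rm r}&=C_{12}+I(U;Y_2|X_2),&I_{\rm h}&=I(V;X_1|U,X_2,Y_2),\\
I_{\rm d}&=I(X_1;V,Y_3|U,X_2),&I_{\rm q}&=I(V;Y_2|U,X_2),\\
I_{\rm c}&=I(X;Y_3)-I(V;Y_2|U,X,Y_3).
\end{aligned}$$

**Proposition 1.** *If $I_{\rm h}\le I_{\rm r}$, then $C\ge\min\{I_{\rm r}-I_{\rm h}+I_{\rm d},\ I_{\rm c}\}$.*

Sections IV-A to IV-E prove the proposition. We may assume that the minimum is positive.

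### A. Messages and Rates

Fix a small $\delta>0$. By (2), inserting $O(\delta n)$ channel uses after each block of length $n$ raises the link rate by $3\delta$. We therefore work with a link of rate $C_{12}+3\delta$, at a cost in rate that vanishes with $\delta$.

There are $J$ blocks. Block $j$ carries a relayed submessage $m_j'$ of rate $R_{\rm r}$ and a direct submessage $m_j''$ of rate $R_{\rm d}$, where

$$R_{\rm r}\le I_{\rm r}-I_{\rm h},\qquad R_{\rm d}\le\max\{I_{\rm d}-\delta,0\},\qquad R_{\rm r}+R_{\rm d}\le I_{\rm c}-3\delta. \tag{7}$$

Block $j$ also produces a quantization index $\ell_j$ and a hint $s_j$, of respective rates

$$R_{\rm q}=I_{\rm h}+I_{\rm q}+\delta,\qquad R_{\rm h}=I_{\rm h}+2\delta. \tag{8}$$

Put $t_j=(m_j',s_{j-1})$ and $z_j=(t_j,\ell_j)$. The values $s_0$, $z_0$ and $z_{-1}$ are fixed in advance.

### B. Generation of Random Codebooks

Each block has its own independent codebook, generated symbol by symbol as follows.

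- For each $z$, draw $X_2^n(z)$ from $p(x_2)$.
- For each $(z,t)$, draw $U^n(z,t)$ from $p(u|x_2)$.
- For each $(z,t,m'')$, draw $X_1^n(z,t,m'')$ from $p(x_1|u,x_2)$.
- For each $(z,t,\ell)$, draw $V^n(z,t,\ell)$ from $p(v|u,x_2)$.

Independently of the codebooks, let $g_j$ map each index $\ell$ to a uniformly random hint value.

### C. Encoding and Quantization at the Source

In block $j$, the relay sends $X_2^n(z_{j-2})$ and the source sends $X_1^n(z_{j-2},t_j,m_j'')$. The source also sends as much of $t_j$ as fits on the link.

At the end of the block the source knows $Y_2^n$. It chooses $\ell_j$ among the codewords $V^n(z_{j-2},t_j,\cdot)$ as in Lemma 1, with $\Gamma=(U,X_2)$ and $\Xi=(X_1,Y_2)$. It then sets $s_j=g_j(\ell_j)$.

### D. Decoding at the Relay and the Destination

The decoders use four ratios:

| Ratio | Mean logarithm |
|---|---|
| $\lambda_1=p(y_2\mid u,x_2)/p(y_2\mid x_2)$ | $I(U;Y_2\mid X_2)$ |
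| $\lambda_2=p(v\mid u,x_2,y_2)/p(v\mid u,x_2)$ | $I_{\rm q}$ |
| $\lambda_3=p(v,y_3\mid u,x_1,x_2)/p(v,y_3\mid u,x_2)$ | $I_{\rm d}$ |
| $\lambda_4=p(v,y_3\mid u,x_1,x_2)/\big(p(v\mid u,x_2)\,p(y_3)\big)$ | $I_{\rm c}+I_{\rm h}+I_{\rm q}$ |

The last mean is $I(X;Y_3)+I(V;X_1,Y_3|U,X_2)$. It has the stated form because the Markov chain $V-(U,X,Y_2)-Y_3$ gives

$$I_{\rm h}+I_{\rm q}=I(V;X_1,Y_2,Y_3|U,X_2)=I(V;X_1,Y_3|U,X_2)+I(V;Y_2|U,X,Y_3).$$

*The relay.* After block $j$, it finds the unique $t_j$ that agrees with the link symbols and passes $\lambda_1$. This reveals $s_{j-1}$. It then finds the unique $\ell_{j-1}\in g_{j-1}^{-1}(s_{j-1})$ that passes $\lambda_2$ in block $j-1$. It now knows $z_{j-1}$, which it needs in block $j+1$.

*Termination.* After block $J$, the source sends $(z_{J-1},z_J)$ to the relay, and the two nodes send this pair jointly to the destination. This takes $O(n)$ channel uses, by (2) and because $I(X;Y_3)>0$. The cost is negligible as $J\to\infty$.

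*The destination.* It decodes backward, for $j=J,\dots,1$. At step $j$ it knows $z_j$ and $z_{j-1}$, and hence $s_{j-2}$. It looks for the unique pair $(z,m'')$, with $z=(t,\ell)$ and $g_{j-2}(\ell)=s_{j-2}$, such that

$$\big(X_2^n(z),\ U^n(z,t_j),\ X_1^n(z,t_j,m''),\ V^n(z,t_j,\ell_j),\ Y_3^n\big)$$

passes both $\lambda_3$ and $\lambda_4$. It declares this pair to be $(z_{j-2},m_j'')$. For $j\le2$, only $m_j''$ is unknown.

### E. Calculation of Error Probability

It suffices to bound each decision in the run where all earlier decisions are correct. The indices used to select the channel inputs of block $j$ are independent of that block's codebook. Hence the true $(U^n,X^n,Y_2^n,Y_3^n)$ is i.i.d. according to $p$.

Given $(X^n,Y_2^n)$, the sequence $Y_3^n$ is independent of the choice of $\ell_j$. By Lemma 1 and (8), the true tuple including $V^n$ is therefore within $o(1)$ of $p^n$. So it passes all four tests with probability tending to one.

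There are four kinds of wrong candidates.

1. *Wrong $t_j$ at the relay.* At most $e^{n(I(U;Y_2|X_2)-\delta)+o(n)}$ wrong values agree with the link symbols. Their $U$-codewords are independent of $Y_2^n$ given $X_2^n$.
2. *Wrong $\ell_j$ at the relay.* Each $V$-codeword is independent of $Y_2^n$ given $(U^n,X_2^n)$. So the expected number that pass $\lambda_2$ is at most $e^{n(R_{\rm q}-I_{\rm q}+\delta/2)}$. Independently, each index other than $\ell_j$ has hint $s_j$ with probability $e^{-nR_{\rm h}}$.
3. *Correct $z$ and wrong $m''$.* There are no such pairs if $R_{\rm d}=0$, and at most $e^{n(I_{\rm d}-\delta)}$ otherwise. Their $X_1$-codewords are independent of the selected $V^n$ and of $Y_3^n$, given $(U^n,X_2^n)$. We apply $\lambda_3$.
4. *Wrong $z$.* The expected number of candidate pairs is at most
$$e^{n(R_{\rm r}+R_{\rm h}+R_{\rm d})}\big(1+e^{n(R_{\rm q}-R_{\rm h})}\big)\le2e^{n(I_{\rm c}+I_{\rm h}+I_{\rm q}-\delta)}.$$
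Their codewords have law $p(u,x_1,x_2)p(v|u,x_2)$. They are independent of $Y_3^n$, of $\ell_j$ and of the candidate set. We apply $\lambda_4$.

In each case the relevant product of ratios has mean at most one. Each error probability is thus at most $e^{-n\delta/2+o(n)}$.

In the Gaussian case, each node falls silent if its energy would exceed $1+\delta$ times the total length. By the law of large numbers, this happens with vanishing probability. We then fix the codebooks and the source's random choices. Letting $n\to\infty$, $J\to\infty$ and $\delta\to0$ in (7), and using continuity in the powers, proves Proposition 1. ∎

### F. Choices of Auxiliary Variables for Theorems 1 and 2

For Theorem 1, take $U$ constant and a maximizer of (3). Then

$$I_{\rm h}\le H(X_1|X_2,Y_2)\le C_{12}=I_{\rm r},$$

so Proposition 1 gives $C\ge\overline C$.

For Theorem 2, fix $\rho$. First take $(X_1,X_2)$ jointly normal with correlation $\rho$, take $V$ constant, and take $U$ either constant or equal to $X_1$. This achieves $C_{12}+\mathrm C(\min\{S,\max\{A,B\}\})$. It equals $C_{12}+\mathrm C(\overline\psi)$ if $S\le\max\{A,B\}$ or $\rho=1$.

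Now assume $S>\max\{A,B\}$ and $\rho<1$. Let $X_2,U,G,N$ be independent standard normal variables. For $\beta\in(0,1]$, $\nu\in(0,1)$ and $w\ge0$, put

$$X_1=\rho X_2+\sqrt{1-\rho^2}\,\big(\sqrt{1-\beta}\,U+\sqrt\beta\,G\big),\qquad V=wG+\sqrt{1-\nu}\,Z_2+\sqrt\nu\,N.$$

Both $G$ and $Z_2$ are functions of $(U,X,Y_2)$, so this choice is admissible. Direct calculation gives

$$\begin{aligned}
I_{\rm r}&=C_{12}+\mathrm C\Big(\frac{(1-\beta)A}{1+\beta A}\Big),&I_{\rm h}&=\mathrm C\Big(\frac{\big(w-\sqrt{(1-\nu)\beta A}\big)^2}{\nu(1+\beta A)}\Big),\\
I_{\rm d}&=\mathrm C(\beta B+w^2),&I_{\rm c}&=C_{12}+\tfrac12\log\big((1+S)\nu\big).
\end{aligned}\tag{9}$$

*Achieving $\underline R$.* Take

$$\nu=\frac{1+\underline\psi}{1+S},\qquad w=\sqrt A\,\Big(\sqrt{(1-\nu)\beta}+\sqrt{\nu(1-\beta)}\Big).$$

Then (9) gives $I_{\rm r}-I_{\rm h}=C_{12}$ and $I_{\rm c}=C_{12}+\mathrm C(\underline\psi)$. Moreover, $\beta B+w^2=e^{\mathsf T}Qe$, where

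$$e=\begin{pmatrix}\sqrt\beta\\ \sqrt{1-\beta}\end{pmatrix},\qquad Q=\begin{pmatrix}B+A(1-\nu)&A\sqrt{\nu(1-\nu)}\\A\sqrt{\nu(1-\nu)}&A\nu\end{pmatrix}.$$

The matrix $Q$ has trace $A+B$ and determinant $AB\nu$. Its larger eigenvalue is therefore the larger root of $(\psi-A)(\psi-B)=AB(1-\nu)$, which is $\underline\psi$ by (4). Since $Q$ has positive entries, the corresponding unit eigenvector equals $e$ for some $\beta\in(0,1)$. For this $\beta$ we have $I_{\rm d}=\mathrm C(\underline\psi)$, and Proposition 1 gives $C\ge C_{12}+\mathrm C(\underline\psi)$.

*Achieving $\overline R$.* Take

$$\beta=1,\qquad\nu=\frac{1+\overline\psi}{1+S},\qquad w=\sqrt{A(1-\nu)}\;\frac{1+S}{S-A}.$$

Define $\chi=\frac{A(1+A)(S-B)}{S(S-A)}$. Since $S-\overline\psi=(S-A)(S-B)/S$, equation (9) becomes

$$I_{\rm r}=C_{12},\qquad I_{\rm h}=\mathrm C\Big(\frac\chi{1+\overline\psi}\Big),\qquad I_{\rm d}=\mathrm C(\overline\psi+\chi),\qquad I_{\rm c}=C_{12}+\mathrm C(\overline\psi).$$

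Hence $I_{\rm d}-I_{\rm h}=\mathrm C(\overline\psi)$. Because $\overline\psi\ge A$, the second condition in (5) implies $I_{\rm h}\le I_{\rm r}$. Proposition 1 then gives $C\ge C_{12}+\mathrm C(\overline\psi)$.

If $a\le b$ and $S>B$, then $\frac{A(S-B)}{S(S-A)}\le\frac AS\le\frac ab$. This proves the last statement of Theorem 2.

### G. Power Control for Theorem 3

The inequality $C_\varepsilon\ge C$ is immediate. For (6), fix $\varepsilon'<\varepsilon''<\varepsilon$. Take length-$n$ codes with vanishing error whose energies are at most $n/(1-\varepsilon')$.

For a fraction $\varepsilon''$ of the messages, the source stays silent. For the others, it sends a preamble of $\lceil\sqrt n\rceil$ ones and then runs the code. The relay transmits only if it detects the preamble, and this detection fails with vanishing probability.

The error probability is at most $\varepsilon''+o(1)$. Each expected energy is at most $n(1-\varepsilon'')/(1-\varepsilon')+o(n)$, which is below $n$ for large $n$. Letting $\varepsilon'\to\varepsilon$ proves "$\ge$" in (6).

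## V. Converse Proofs of Theorems 1–3

Sections V-A and V-B bound the capacity $C$. Sections V-C to V-E prove the converse part of Theorem 3, which extends these bounds to $C_\varepsilon$.

### A. Obtaining a Single-Letter Bound in the Presence of Feedback

Fix a code with vanishing error probability, and let $nR_n=I(W;Y_3^n)$. By Fano's inequality, it suffices to bound $R_n$. Define

$$V_k=(Y_2^{k-1},L^k,Y_{3,k+1}^n).$$

Then $X_{2,k}$ is a function of $V_k$, and $X_{1,k}$ is a function of $(W,V_k)$. No encoder sees $Y_{3,k}$, so we have the Markov chain

$$(W,V_k)-(X_k,Y_{2,k})-Y_{3,k}. \tag{10}$$

*First bound.* Let $\Theta_k=I(W;Y_2^k,L^k,Y_{3,k+1}^n)$, so that $\Theta_0=nR_n$. The chain rule gives

$$\Theta_n\le nC_{12}+\sum_kI(X_{1,k};Y_{2,k}|X_{2,k}).$$

Also $\Theta_{k-1}\le I(W;V_k,Y_{3,k})$ and $\Theta_k=I(W;V_k,Y_{2,k})$. Hence

$$\begin{aligned}
\Theta_{k-1}-\Theta_k&\le I(W;Y_{3,k}|V_k)-I(W;Y_{2,k}|V_k)\\
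&\le I(X_{1,k};Y_{3,k}|V_k)-I(X_{1,k};Y_{2,k}|V_k).
\end{aligned}$$

The second step uses $I(W;Y_{3,k}|V_k,X_{1,k})\le I(W;Y_{2,k}|V_k,X_{1,k})$, which follows from (10).

*Second bound.* Let $\Psi_k=H(Y_2^k,Y_{3,k+1}^n|W)$. In the Gaussian case these are differential entropies. They are finite, because second moments are finite and each coordinate contains fresh noise. We have $\Psi_n=\sum_kH(Y_{2,k}|X_k)$ and

$$\Psi_{k-1}-\Psi_k=H(Y_{3,k}|W,V_k)-H(Y_{2,k}|W,V_k).$$

Summing over $k$ and using (10),

$$\begin{aligned}
H(Y_3^n|W)&=\sum_k\big[H(Y_{3,k}|X_k)+I(W,V_k;Y_{2,k}|X_k)-I(W,V_k;Y_{3,k}|X_k)\big]\\
&\ge\sum_k\big[H(Y_{3,k}|X_k)+I(V_k;Y_{2,k}|X_k,Y_{3,k})\big].
\end{aligned}$$

Now choose a uniformly random time and include it in $V$. The two bounds become

$$R_n\le C_{12}+I(X_1;Y_2|X_2)+I(X_1;Y_3|V)-I(X_1;Y_2|V), \tag{11}$$

$$R_n\le I(X;Y_3)-I(V;Y_2|X,Y_3). \tag{12}$$

Here $X_2$ is a function of $V$, and $V-(X,Y_2)-Y_3$ is a Markov chain. For finite alphabets,

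$$I(X_1;Y_2|X_2)-I(X_1;Y_2|V,X_2)=I(V;X_1|X_2)-I(V;X_1|X_2,Y_2).$$

So (11) and (12) are the two terms of (3), and $C\le\overline C$.

### B. Evaluating the Bound for the Gaussian Channel

Assume independent noises. In (11) and (12), $Z_2$ is independent of $X$, and $Z_3$ is independent of $(V,X,Z_2)$. Define

$$\rho=|\mathrm E[X_1X_2]|,\qquad G=X_1-\mathrm E[X_1X_2]X_2,\qquad\eta=I(V;Z_2|X),\qquad\nu=e^{-2\eta}.$$

The power constraints give $\mathrm EG^2\le1-\rho^2$. Put $r=e^{2(R_n-C_{12})}$. Then (12) shows that $\eta$ is finite and that

$$r\le(1+S)\nu. \tag{13}$$

Let $Y_2'=\sqrt a\,G+Z_2$ and $Y_3'=\sqrt b\,G+Z_3$. Since $I(X_1;Y_2|X_2)\le\mathrm C(A)$, inequality (11) gives

$$\tfrac12\log r\le\mathrm C(A)+h(Y_3'|V)-h(Y_2'|V)-\eta. \tag{14}$$

Apply Lemma 3 to $Z_2$ conditionally on $(V,X_1)$. This yields a standard normal $\xi$ that is independent of $(V,X_1)$. By Jensen's inequality, $\mathrm E[Z_2\xi]\ge\sqrt\nu$.

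For $\theta\in[0,1)$ and a fresh standard normal $N$, set

$$Z^\circ=\theta\xi+\sqrt{1-\theta^2}\,N,\qquad Y^\circ=\sqrt b\,G+Z^\circ.$$

The pair $(V,Y^\circ)$ has the same law as $(V,Y_3')$. Therefore

$$h(Y_3'|V)-h(Y_2'|V)=h(Y^\circ|Y_2',V)-h(Y_2'|Y^\circ,V). \tag{15}$$

For the last term of (15), conditioning on $X_1$ gives

$$h(Y_2'|Y^\circ,V)\ge h(Z_2|V,X_1)-I(\xi;Z^\circ)=\tfrac12\log\big(2\pi e(1-\theta^2)\big)-\eta.$$

For the other term, take $\kappa=(\sqrt{AB}+\theta\sqrt\nu)/(1+A)$. Then

$$\begin{aligned}
\frac{e^{2h(Y^\circ|Y_2',V)}}{2\pi e}\le\mathrm E(Y^\circ-\kappa Y_2')^2&\le(\sqrt B-\kappa\sqrt A)^2+1+\kappa^2-2\kappa\theta\sqrt\nu\\
&=1+B-\frac{(\sqrt{AB}+\theta\sqrt\nu)^2}{1+A}.
\end{aligned}$$

Substituting both estimates into (14) and (15), we obtain for every $\theta\in[0,1)$

$$r(1-\theta^2)\le1+A+B-2\theta\sqrt{\nu AB}-\theta^2\nu. \tag{16}$$

We claim that $r\le1+\overline\psi$. If $S\le\max\{A,B\}$, this follows from (13). Otherwise let $\nu_0=(1+\overline\psi)/(1+S)$. If $\nu\le\nu_0$, the claim again follows from (13).

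If $\nu>\nu_0$, then (16) remains true with $\nu_0$ in place of $\nu$. Choose $\theta=\sqrt{AB}/(S\sqrt{\nu_0})$. This is less than one, because $AB<S^2$ and $AB\le S\overline\psi$. The right side of (16) becomes

$$1+A+B-\frac{2AB}S-\frac{AB}{S^2}=(1+\overline\psi)(1-\theta^2).$$

The claim follows, and so $C(a,b,c)\le\overline R$.

### C. Reducing the Outputs to Polynomially Many Values

Fix a sequence of $(n,M_n,\varepsilon)$-codes. We need a version of each code with the following properties.

- It uses a memoryless channel with countable outputs, and possibly a random variable $\Omega$ that is independent of $W$ and known to all nodes.
- There is an event $\mathcal E\subseteq\{\hat W=W\}$, determined by $(\Omega,W,Y_2^n,Y_3^n)$, with $\Pr\{\mathcal E\}\ge1-\varepsilon-o(1)$.
- On $\mathcal E$, every output symbol lies in a fixed set of at most $n^6$ values.

For a discrete memoryless RC, take $\mathcal E=\{\hat W=W\}$.

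For a Gaussian RC, replace each output $Y$ by the integer $\lfloor n^3Y\rfloor$. Feed the original encoders and decoder the value $n^{-3}(\lfloor n^3Y\rfloor+\omega)$, where the $\omega$'s are independent and uniform on $[0,1)$. They form $\Omega$.

Given the inputs, the density of $(Y_2,Y_3)$ is a translate of a fixed Gaussian density. It is therefore within $O(n^{-3})$ in total variation of its average over the quantization cells, uniformly in the inputs. So the original and modified systems can be coupled to agree with probability $1-O(n^{-2})$.

Let $\mathcal E$ be the event that decoding is correct, that both energies are at most $n^2$, and that all values fed to the nodes have magnitude at most $n^2$. Markov's inequality and the coupling give $\Pr\{\mathcal E\}\ge1-\varepsilon-O(1/n)$. They also give $\mathrm E[\|X_i^n\|^2\mathbf 1\{\mathcal E\}]\le n+O(1)$. Hence

$$\mathrm E\big[\|X_i^n\|^2\,\big|\,\mathcal E\big]\le n(t+o(1)), \tag{17}$$

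where $t=1/(1-\varepsilon)$ under expected power constraints. Under peak power constraints, (17) holds with $t=1$.

### D. Correcting the Relay's Observations

Let $P$ be the law of $(\Omega,W,Y_2^n,Y_3^n)$, and let $\tilde P=P(\cdot|\mathcal E)$. Then

$$D\triangleq D(\tilde P\|P)=-\log\Pr\{\mathcal E\}=O(1).$$

Put $\Delta=\sqrt{nD/2}$. By the chain rule, each of the following is at most $D$:

1. The conditional divergence of $W$ given $\Omega$.
2. The sum over $k$ of the conditional divergences of $Y_{2,k}$ given $(\Omega,W,Y_2^{k-1})$.
3. The conditional divergence of $Y_3^n$ given $(\Omega,W,Y_2^n)$.

We build an auxiliary system in which the encoders run on *corrected* observations $\tilde Y_2^n$. First draw $(\Omega,W)$ from $\tilde P$. At time $k$, both nodes apply their encoders to $\tilde Y_2^{k-1}$, and the channel produces $(Y_{2,k},Y_{3,k})$.

The source learns $Y_{2,k}$ through the feedback. It draws $\tilde Y_{2,k}$ from $\tilde P(\cdot|\Omega,W,\tilde Y_2^{k-1})$, maximally coupled with $Y_{2,k}$. It then gives the relay a correction $K_k$, which is blank if $\tilde Y_{2,k}=Y_{2,k}$ and equals $\tilde Y_{2,k}$ otherwise.

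By induction, $(\Omega,W,\tilde Y_2^n)$ has the law prescribed by $\tilde P$. In particular, the expected energies obey (17). By item 2, Pinsker's inequality and the Cauchy–Schwarz inequality, the expected number of nonblank corrections is at most $\Delta$. Thus

$$\sum_kH(K_k)\le n\,h_2(\Delta/n)+6\Delta\log n=O(\sqrt n\log n). \tag{18}$$

Next we show that $Y_3^n$ nearly determines $W$. Define $Y_{3,k}^*=Y_{3,k}$ when $K_k$ is blank. Otherwise, draw $Y_{3,k}^*$ afresh from $q(\cdot|X_k,\tilde Y_{2,k})$. Given $(\Omega,W,\tilde Y_2^n)$, the sequence $Y_3^{*n}$ has the product law $\prod_kq(\cdot|X_k,\tilde Y_{2,k})$. This is exactly the conditional law of the destination's outputs under $P$.

By item 3, Lemma 2 and Jensen's inequality, there is a sequence $\tilde Y_3^n$ such that

$$(\Omega,W,\tilde Y_2^n,\tilde Y_3^n)\sim\tilde P,\qquad\mathrm E\,d_H(\tilde Y_3^n,Y_3^{*n})\le\Delta.$$

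Hence $\mathrm E\,d_H(\tilde Y_3^n,Y_3^n)\le2\Delta$. Under $\tilde P$ the decoder is always correct, so $W$ is a function of $(\Omega,\tilde Y_3^n)$. Applying Fano's inequality to each symbol gives

$$H(W|\Omega,Y_3^n)\le n\,h_2(2\Delta/n)+12\Delta\log n.$$

Item 1 gives $H(W|\Omega)\ge\log M_n-D$. Therefore

$$I(W;Y_3^n|\Omega)\ge\log M_n-O(\sqrt n\log n). \tag{19}$$

### E. Constructing a Code with Vanishing Error Probability

Fix $n$, and interleave $m$ independent copies of the auxiliary system. After time $k$ of all copies, the source compresses the $m$ i.i.d. corrections to $m(H(K_k)+1/n)$ nats. It sends them to the relay in extra channel uses, which the destination ignores. By (2) and (18), all corrections together take $m\cdot O(\sqrt n\log n)$ extra uses. They are delivered with an error probability that vanishes as $m\to\infty$.

The copies now form a memoryless channel from $W$ to $Y_3^n$, with a state $\Omega$ known at both ends. Use an outer random code whose symbols are drawn from $\tilde P_{W|\Omega}$. By (19), every rate below

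$$\frac{\log M_n-O(\sqrt n\log n)}{n+O(\sqrt n\log n)} \tag{20}$$

is achieved with vanishing error as $m\to\infty$.

In the Gaussian case, the extra uses need at most unit power. By (17) and the law of large numbers, each node's power stays below some $t_n=t+o(1)$ with probability tending to one. Let a node fall silent if it would exceed this level. Finally, fix all common and private randomness at values for which the error probability is at most its average.

We conclude that (20) is at most $C$ for a discrete memoryless RC, and at most $C(t_na,t_nb,t_nc)$ for a Gaussian RC. Letting $n\to\infty$ and using continuity in the powers proves the converse part of Theorem 3. Together with Sections IV, V-A and V-B and the Appendix, this proves Theorems 1–3. ∎

## Appendix: Derivation of the Gap in Theorem 2

Fix $\rho$. We may assume $S>\max\{A,B\}$ and $AB>0$, since otherwise $\overline\psi=\underline\psi$. Define

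$$p_1=\overline\psi-A,\qquad p_2=\overline\psi-B,\qquad d=\overline\psi-\underline\psi,\qquad\sigma=\frac S{S+1}.$$

By (4), we have $0\le d\le\min\{p_1,p_2\}$ and $(p_1-d)(p_2-d)\ge\sigma p_1p_2$. Also $(p_1-d)(p_2-d)\le(\sqrt{p_1p_2}-d)^2$. Hence

$$d\le(1-\sqrt\sigma)\sqrt{p_1p_2}. \tag{21}$$

Let $x=A/S$, $y=B/S$ and $u=\sqrt{(1-x)(1-y)}$. Then $\overline\psi=S(1-u^2)$ and $\sqrt{p_1p_2}=Su\sqrt{xy}$. The Cauchy–Schwarz inequality gives $\sqrt{xy}\le1-u$. With $\gamma=(1-\sqrt{1-\sigma})/2$, it follows that

$$\frac{\sqrt{p_1p_2}}{1+\overline\psi}\le\frac{\sigma u(1-u)}{1-\sigma u^2}\le\gamma. \tag{22}$$

The last step holds because $\sigma=4\gamma(1-\gamma)$, so that

$$\gamma(1-\sigma u^2)-\sigma u(1-u)=\gamma\big(1-2(1-\gamma)u\big)^2\ge0.$$

Combining (21) and (22),

$$\frac d{1+\overline\psi}\le\frac{(1-\sqrt\sigma)(1-\sqrt{1-\sigma})}2=\frac{(\sqrt\sigma+\sqrt{1-\sigma}-1)^2}4\le\frac{(\sqrt2-1)^2}4<\frac1{23}.$$

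Thus $(1+\overline\psi)/(1+\underline\psi)\le23/22$ for every $\rho$.

Since $1-\sqrt\sigma\le1/(2S+1)$, we also have $d/(1+\overline\psi)\le1/(4S+2)$. This gives $\mathrm C(\overline\psi)-\mathrm C(\underline\psi)\le\mathrm C(1/(4S+1))$. When $C_{12}=0$ we have $S\ge b+c$, which yields the second bound on the gap. ∎

## References

[1] T. M. Cover and A. El Gamal, "Capacity theorems for the relay channel," *IEEE Trans. Inf. Theory*, vol. 25, 1979.

[2] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[3] S. L. Fong and V. Y. F. Tan, "Achievable rates for Gaussian degraded relay channels with non-vanishing error probabilities," arXiv:1604.01566.

[4] S. L. Fong and V. Y. F. Tan, "Strong converse theorems for multimessage networks with tight cut-set bound," arXiv:1606.04678.

[5] Y. Gabbai and S. I. Bross, "Achievable rates for the discrete memoryless relay channel with partial feedback configurations," *IEEE Trans. Inf. Theory*, vol. 52, 2006.

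[6] S. I. Bross and M. A. Wigger, "On the relay channel with receiver–transmitter feedback," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[7] A. El Gamal, A. Gohari, and C. Nair, "A strengthened cutset upper bound on the capacity of the relay channel and applications," arXiv:2101.11139.

[8] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[9] X. Wu, L. P. Barnes, and A. Özgür, "'The capacity of the relay channel': Solution to Cover's problem in the Gaussian case," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[10] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," arXiv:1811.11303.

[11] Y. Bai, X. Wu, and A. Özgür, "Information constrained optimal transport: From Talagrand, to Marton, to Cover," *IEEE Trans. Inf. Theory*, vol. 69, 2023.

[12] O. Kosut, M. Effros, and M. Langberg, "On the benefit of cooperation in relay networks," arXiv:2202.01878.

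[13] S. H. Lim, K. T. Kim, and Y.-H. Kim, "Distributed decode–forward for relay networks," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[14] O. Kosut and J. Kliewer, "Strong converses are just edge removal properties," *IEEE Trans. Inf. Theory*, vol. 65, 2019.

[15] W. Yang, G. Caire, G. Durisi, and Y. Polyanskiy, "Optimum power control at finite blocklength," arXiv:1406.5422.

[16] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," in *Proc. IEEE ISIT*, 2013.

[17] E. C. Song, P. Cuff, and H. V. Poor, "The likelihood encoder for lossy compression," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[18] K. Marton, "A simple proof of the blowing-up lemma," *IEEE Trans. Inf. Theory*, vol. 32, 1986.

[19] O. Rioul, "Yet another proof of the entropy power inequality," *IEEE Trans. Inf. Theory*, vol. 63, 2017.

[20] C. H. M. Shiu, "Counterexample to a proposed capacity characterization of the relay channel," arXiv:2609.18727.
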